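\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\begin{document}

\title{Bose-Einstein transition temperature from self-consistent equations:\\ existence, uniqueness and expansion to second order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The increase of the critical temperature of a dilute repulsive Bose gas is
commonly explained with non-linear ``one bubble'' equations for the single
particle energies. The explanation assumes that these equations have a
solution, that this solution defines a single linear coefficient, and that the
limit of small scattering length $a$ may be taken under the integrals. We prove
all three statements. First, the parameter-free equation obtained for
$a\rightarrow0$ has exactly one solution with a positive spectral
representation; it behaves as $k^{3/2}$ at small momenta. Second, the equations
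with the full Bose distribution have a critical solution for all small $a$. Its
critical temperature is expanded up to and including the order $a^{2}$: the
linear coefficient is strictly positive and lies between explicit bounds, and
the coefficient of $a^{2}\ln a$ is the one predicted for the complete theory.
Finally, we show that the critical solution is a saddle point of the associated
free energy. These results concern the self-consistent equations, not the
many-body Hamiltonian.
\end{abstract}

\begin{center}
{\Large Introduction}
\end{center}

Repulsive interactions displace the Bose-Einstein transition of a homogeneous
gas by an amount that mean field theory misses, and that infrared divergences
put out of reach of perturbation theory. The accepted form of the result is:
\begin{equation}
\frac{\Delta T_{c}}{T_{c}^{0}}=c~an^{1/3}+\left[c'\ln(an^{1/3})+c''\right]
a^{2}n^{2/3}+o(a^{2}n^{2/3})\label{law}
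\end{equation}
where $n$ is the density. The linear term was derived in \cite{BBHLV-1,BBHLV-2},
the logarithm in \cite{HBBL}, and the value of $c'$ in \cite{AMT}; lattice
simulations give $c\simeq1.3$ \cite{AM,KPS}. Published proofs do not go as far.
For the many-body Hamiltonian they provide upper bounds of order
$(an^{1/3})^{1/2}$ \cite{SU,NNSS}. A linear law has been proved for the
Bogoliubov functional, which is restricted to quasi-free states \cite{NRS}.

The simplest description that contains the infrared modification of the
spectrum is the self-consistent second order equation of \cite{HGL}. Holzmann,
Fuchs, Baym, Blaizot and Lalo\"{e} \cite{HFBBL} showed how a linear shift
follows from it by a change of scale. Their argument takes the existence of a
solution as a hypothesis, supported by numerical work \cite{BBHLV-2} and by the
power counting of \cite{PP}. It does not exclude several solutions with
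different values of $c$, it does not control the limit $a\rightarrow0$, and the
sign of $c$ is left as plausible. Later studies of self-consistent equations,
up to the recent one in \cite{HWB}, rely on numerical solution. The difficulty
is that the natural iteration is not a contraction: if the low energies are
multiplied by a factor, the next iteration divides them by its cube.

In this article we prove (\ref{law}), with all three terms, for the equations of
\cite{HFBBL}. The main step is a uniqueness theorem, obtained from a lower bound
on the local exponent of the spectrum and a weighted virial identity. To our
knowledge, neither existence nor uniqueness had been established before.

\section{The self-consistent equations}

\subsection{Equation for the spectrum}

Let $\lambda$ be the thermal wavelength, $e_{\mathbf{k}}$ the kinetic energy and
$b(W)=(e^{W}-1)^{-1}$. At the critical point the populations are
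$\rho_{\mathbf{k}}=b(W(k))$, with \cite{HFBBL}:
\begin{equation}
W(k)=\beta e_{\mathbf{k}}-8\left(\frac{a}{\lambda}\right)^{2}
\left(\frac{\lambda}{2\pi}\right)^{6}\int d^{3}k'\int d^{3}q~
\rho_{\mathbf{k}'}\rho_{\mathbf{k}'-\mathbf{q}}
\left[\rho_{\mathbf{k}+\mathbf{q}}-\rho_{\mathbf{q}}\right]
\end{equation}
We take $\lambda/\sqrt{4\pi}$ as the unit of length, so that $\beta
e_{\mathbf{k}}=k^{2}$, and write the one-body density matrix as $h(r)/4\pi r$.
The triple convolution then becomes a cube:
\begin{equation}
W(k)=k^{2}+\varepsilon^{2}\int_{0}^{\infty}\left(1-\frac{\sin kr}{kr}\right)
h^{3}\,\frac{dr}{r},\qquad
b(W(k))=\frac{1}{k}\int_{0}^{\infty}h\sin kr~dr\label{Q}
\end{equation}
with $\varepsilon^{2}=32\pi a^{2}/\lambda^{2}$. The critical density is:
\begin{equation}
n_{c}\lambda^{3}=\frac{4}{\sqrt{\pi}}\int_{0}^{\infty}k^{2}\,b(W(k))~dk
\label{nc}
\end{equation}

\subsection{Spectral representation}

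To a positive measure $\nu$ on $[0,\infty)$ we associate the three functions:
\begin{equation}
h_{\nu}(r)=\int e^{-Mr}\nu(dM),\qquad
G_{\nu}(k)=\int\frac{\nu(dM)}{k^{2}+M^{2}},\qquad
U_{\nu}(k)=\left\langle f(k/S)\right\rangle_{\nu}
\end{equation}
Here $S=M_{1}+M_{2}+M_{3}$, the brackets denote integration with
$\nu(dM_{1})\nu(dM_{2})\nu(dM_{3})$, and:
\begin{equation}
f(t)=\frac{1}{2}\int_{0}^{1}\ln(1+x^{2}t^{2})\,dx
=\frac{1}{2}\ln(1+t^{2})+\frac{\arctan t}{t}-1\label{f}
\end{equation}
For $h=h_{\nu}$, the first integral in (\ref{Q}) is $U_{\nu}$, and the right
side of the second equation is $G_{\nu}$. If we set $W(\varepsilon
k)=\varepsilon^{2}v(k)$ and replace $b(W)$ by $1/W$, we obtain:
\begin{equation}
v(k)=k^{2}+U_{\nu}(k),\qquad 1/v(k)=G_{\nu}(k)\qquad(k>0)\label{S}
\end{equation}
Up to a change of units, this is the parameter-free equation of \cite{HFBBL},
for a propagator of the K\"{a}ll\'{e}n-Lehmann form.

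The Bose distribution can have this form only at distances larger than
$\lambda$. We call a solution of (\ref{Q}) \emph{regular}, with constant $K$, if:
\begin{equation}
h=h_{\nu}+g,\qquad\nu\text{ is carried by }[0,1)\text{ and has mass }\leq K,
\qquad|g(r)|\leq Ke^{-r}\label{reg}
\end{equation}
The function $h_{0}$ of the critical ideal gas has this form, with a unit mass
at $M=0$.

\subsection{Results}

Below, $A\lesssim B$ means $A\leq CB$ with $C$ depending at most on $K$, and
$A\asymp B$ means that both $A\lesssim B$ and $B\lesssim A$ hold.

\medskip\noindent(A) \emph{Equation (\ref{S}) has exactly one solution $\nu$. It
is a probability measure, $v\asymp k^{3/2}+k^{2}$, and its mean}
\begin{equation}
w=\int M\,\nu(dM)=\frac{2}{\pi}\int_{0}^{\infty}\left(1-\frac{k^{2}}{v}\right)dk
\quad\text{\emph{satisfies}}\quad
\frac{2}{\sqrt{27}}\leq w\leq\frac{2}{\pi}(2+\ln2)\label{w}
\end{equation}

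\noindent(B) \emph{There is a number $K_{0}$ such that, for $K\geq K_{0}$ and
all sufficiently small $\varepsilon$, equation (\ref{Q}) has a regular solution.
Uniformly over all regular solutions:}
\begin{equation}
n_{c}\lambda^{3}=\zeta_{3/2}-2\sqrt{\pi}\,w\,\varepsilon
-\zeta_{1/2}\,\varepsilon^{2}\ln(1/\varepsilon)+d\,\varepsilon^{2}
+o(\varepsilon^{2})\label{B}
\end{equation}
\emph{where $\zeta_{s}=\zeta(s)$ and $d$ is the constant given in (\ref{d}).}

\medskip Since $n_{c}\lambda^{3}=\zeta_{3/2}(T_{c}^{0}/T_{c})^{3/2}$ on the
critical line, (\ref{B}) gives (\ref{law}) with:
\begin{equation}
c=\frac{16\sqrt{2}\,\pi}{3\,\zeta_{3/2}^{4/3}}~w,\qquad2.5<c<11.3,\qquad
c'=-\frac{64\pi\,\zeta_{1/2}}{3\,\zeta_{3/2}^{5/3}}\simeq19.75\label{c}
\end{equation}
Section \ref{free} proves (A) except for existence, which is obtained together
with (B) in \S\ \ref{bose}.

\section{The parameter-free equation\label{free}}

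We use standard facts on complete Bernstein functions (\cite{SSV}, chapters 6
and 7). These are the functions of $s=k^{2}$ that are positive for $s>0$ and
extend analytically to the cut plane, with a non-negative imaginary part in the
upper half plane; $k^{2}+U_{\nu}$ is one of them, by (\ref{f}). They are concave
in $s$. A function $v$ is of this type if and only if $1/v$ is the sum of a
non-negative constant and of some $G_{\nu}$. Its local exponent then has the
representation:
\begin{equation}
\alpha(k)\equiv\frac{kv'}{v}=\int_{0}^{\infty}
\frac{\theta(M)}{\cosh^{2}\ln(k/M)}\frac{dM}{M},\qquad0\leq\theta\leq1
\label{theta}
\end{equation}

\subsection{Infrared behavior\label{IR}}

Let $\nu$ solve (\ref{S}). Since $U_{\nu}/k^{2}\rightarrow0$ at infinity, its
total mass is $1$. Write $N(M)=\nu([0,M])$. At $k=3M$ we have
$G_{\nu}\geq N/10M^{2}$ and $U_{\nu}\geq f(1)N^{3}>0.13\,N^{3}$ (if $N>0$). As
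$G_{\nu}U_{\nu}\leq1$:
\begin{equation}
N(M)\leq3\sqrt{M}\label{N}
\end{equation}
For any measure of bounded mass with $N\lesssim\sqrt{M}$, direct integration
gives:
\begin{equation}
h_{\nu}+r|h_{\nu}'|\lesssim\min(1,r^{-1/2}),\qquad
G_{\nu}\lesssim k^{-3/2},\qquad
U_{\nu}\lesssim\min(k^{3/2},1+\ln_{+}k)\label{up}
\end{equation}
Hence $v\asymp k^{3/2}+k^{2}$. We also have, for any $L$, $G_{\nu}(k)\leq
N(Lk)/k^{2}+C(Lk)^{-3/2}$. If $G_{\nu}\gtrsim k^{-3/2}$ for $k\leq1$, we can
choose $L$ large and deduce:
\begin{equation}
N(M)\gtrsim\sqrt{M}\quad(M\leq1),\qquad h_{\nu}\gtrsim\min(1,r^{-1/2})
\label{low}
\end{equation}

\subsection{Local exponent of the spectrum\label{exponent}}

We now show that $\alpha\geq1$ everywhere. For later use we allow a small error
in the equation. Let $v=1/G_{\nu}$ satisfy $v=o(k)$ at the origin, and:
\begin{equation}
v=k^{2}+U_{\bar{\nu}}+\mathcal{E},\qquad|\bar{\nu}-\nu|\leq\nu/20,\qquad
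|\mathcal{E}''|\leq1\label{approx}
\end{equation}
A solution of (\ref{S}) corresponds to $\bar{\nu}=\nu$ and $\mathcal{E}=0$.

Suppose that $v/k$ is not non-decreasing. Since it vanishes at the origin, it
has a local maximum at some $k$, where $v''\leq0$ and $(kG_{\nu})'=0$. With
$p(y)=(1-y^{2})/(1+y^{2})^{2}$, the last condition reads:
\begin{equation}
\int_{M<k}p(M/k)\,\nu(dM)=\int_{M>k}|p(M/k)|\,\nu(dM)\equiv P
\end{equation}
On the other hand $k^{2}U_{\bar{\nu}}''=\langle\chi(S/k)\rangle_{\bar{\nu}}$,
where the inequality $\arctan t\geq t/(1+t^{2}/3)$ gives:
\begin{equation}
\chi(y)=2y\arctan\frac{1}{y}-\frac{y^{2}}{1+y^{2}}-1
\geq\frac{y^{2}-1}{(1+y^{2})(1+3y^{2})}
\end{equation}
Put $y_{i}=M_{i}/k$ and $y=y_{1}+y_{2}+y_{3}$. We distinguish three cases:

(i) If $y<1$, then $\prod(1-y_{i}^{2})\geq1-y^{2}$ and $\prod(1+y_{i}^{2}%
)\leq1+y^{2}$, so that $\chi(y)\geq-\prod p(y_{i})$.

(ii) If all $y_{i}>1$, then $y>3$ and $\chi(y)\geq1/4y^{2}$. Also
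$|p(y_{i})|\leq\min(1/8,y_{i}^{-2})$ and $\max y_{i}\geq y/3$, so that
$\prod|p(y_{i})|\leq9/64y^{2}$. Hence $\chi(y)\geq\frac{16}{9}\prod|p(y_{i})|$.

(iii) In all other cases $\chi(y)\geq0$.

\noindent It follows that $k^{2}U_{\bar{\nu}}''\geq P^{3}[\frac{16}%
{9}(0.95)^{3}-(1.05)^{3}]\geq0$. Then $v''\geq1$, a contradiction. Together with
(\ref{theta}), this proves $1\leq\alpha\leq2$.

Two consequences will be needed. Let a dot denote $d/d\ln k$. Concavity in
$k^{2}$ gives $\dot{\alpha}\leq\alpha(2-\alpha)$, and (\ref{theta}) gives
$|\ddot{\alpha}|\leq2\max|(\cosh^{-2})'|<2$. A non-negative function $\alpha-1$
with this bound on its second derivative has $\dot{\alpha}^{2}\leq4(\alpha-1)$.
Thus:
\begin{equation}
1\leq\alpha\leq2,\qquad\dot{\alpha}\leq\alpha(2-\alpha),\qquad
\dot{\alpha}^{2}\leq4(\alpha-1)\label{alpha}
\end{equation}

The second consequence is in position space. The inequality $\alpha\geq1$ means
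$\int p(M/k)\,\nu(dM)\geq0$ for all $k$. The function
$q(y)=(1+y)e^{7y/4}/(1+y^{2})^{2}$ is increasing: its logarithmic derivative
$\frac{7}{4}+\frac{1}{1+y}-\frac{4y}{1+y^{2}}$ is positive, as one sees by
treating $y\leq3$ and $y\geq3$ separately. Therefore $p(y)\leq
q(1)(1-y)e^{-7y/4}$ for all $y$. Choosing $k=7/4r$, we obtain:
\begin{equation}
rh_{\nu}'\geq-\tfrac{7}{4}h_{\nu}\label{ell}
\end{equation}

\subsection{Uniqueness\label{virial}}

We compare two spectra with a multiplier identity. The method goes back to
Pohozaev \cite{Poho}; see \cite{FL} for uniqueness theorems for other non-local
equations.

Let $\nu_{2}$ solve (\ref{S}). Let $\nu_{1}$ be a probability measure such that
$v_{1}=1/G_{\nu_{1}}$ equals $k^{2}+U_{\mu}$ for some measure $\mu$. We assume
that $\nu_{1}$ and $\mu$ satisfy (\ref{up}), and that (\ref{alpha}) and
(\ref{ell}) hold for $\nu_{1}$. A second solution of (\ref{S}) is the case
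$\mu=\nu_{1}$. With $h_{i}=h_{\nu_{i}}$, define:
\begin{equation}
H=h_{1}-h_{2},\qquad V=h_{1}^{2}+h_{1}h_{2}+h_{2}^{2},\qquad
j=h_{\mu}^{3}-h_{1}^{3}
\end{equation}
Subtracting the two equations gives:
\begin{equation}
v_{1}-v_{2}=\int_{0}^{\infty}\left(1-\frac{\sin kr}{kr}\right)(VH+j)\,
\frac{dr}{r}\label{diff}
\end{equation}
The sine transform of $H$ is $Z=k(1/v_{1}-1/v_{2})$. With $L=v_{1}v_{2}$ we have
$LZ=k(v_{2}-v_{1})$, so that, by (\ref{diff}), the sine transform of $VH+j$ is
$-(LZ)''$. That of $rH'-\frac{3}{2}H$ is $-(kZ'+\frac{5}{2}Z)$. Parseval's
formula then reads\footnote{The function $VH+j$ is bounded and integrable. One
applies the formula with $H$ replaced by $e^{-Mr}$ in the multiplier, and
integrates over $\nu_{1}-\nu_{2}$. Both sides converge absolutely by (\ref{up})
and $G_{\nu_{i}}\leq k^{-2}$.}:
\begin{equation}
\int_{0}^{\infty}(VH+j)\left(rH'-\tfrac{3}{2}H\right)dr=\frac{2}{\pi}I,\qquad
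I=\int_{0}^{\infty}(LZ)''\left(kZ'+\tfrac{5}{2}Z\right)dk\label{pars}
\end{equation}

We claim that $I\geq0$. Use the variable $t=\ln k$, and put $\omega=L/k$ and
$x=\alpha_{1}+\alpha_{2}-2\in[0,2]$, so that $\dot{\omega}=(1+x)\omega$. Two
successive integrations by parts give:
\begin{equation}
I=-\int\omega\left[\dot{Z}+(2+x)Z\right]\left[\ddot{Z}+\tfrac{5}{2}\dot
{Z}\right]dt=\int\omega\left[\tfrac{3}{2}x\dot{Z}^{2}+\left(x^{2}+\tfrac{x}%
{2}-3+\dot{x}\right)Z\dot{Z}\right]dt
\end{equation}
There are no boundary terms. Indeed $Z$, $\dot{Z}$, $\ddot{Z}$ are $O(k^{-1/2})$
at the origin, where $\omega=O(k^{2})$, and $O(k^{-3}\ln k)$ at infinity, where
$\omega=O(k^{3})$. Adding the total derivative of $\frac{3}{2}\omega Z^{2}$, we
obtain:
\begin{equation}
I=\int\omega\left[\tfrac{3}{2}x\dot{Z}^{2}+\left(x^{2}+\tfrac{x}{2}+\dot
{x}\right)Z\dot{Z}+\tfrac{3}{2}(1+x)Z^{2}\right]dt
\end{equation}
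The integrand is non-negative provided:
\begin{equation}
\left|x^{2}+\tfrac{x}{2}+\dot{x}\right|\leq3z,\qquad z=\sqrt{x(1+x)}\label{disc}
\end{equation}
Now (\ref{alpha}) gives $\dot{x}^{2}\leq8x$ and $\dot{x}\leq2-x^{2}/2$. The
quantity in (\ref{disc}) is thus at least $-\sqrt{8x}\geq-3z$. For $x\leq1/2$ it
is at most $x+\sqrt{8x}$, which is $\leq3z$ by the Schwarz inequality. For
$x\geq1/2$ it is at most $2+z^{2}/2$, which is $\leq3z$ since $\sqrt{3}/2\leq
z\leq\sqrt{6}$. This proves the claim.

On the left side of (\ref{pars}), the inequality (\ref{ell}) gives
$rV'\geq-\frac{7}{2}V$, and therefore:
\begin{equation}
\int VH\left(rH'-\tfrac{3}{2}H\right)dr=-\frac{1}{2}\int(rV'+4V)H^{2}\,dr
\leq-\frac{1}{4}\int VH^{2}\,dr
\end{equation}
Integrating the term in $j$ by parts, we arrive at:
\begin{equation}
\int_{0}^{\infty}VH^{2}\,dr\leq4\left|\int_{0}^{\infty}\left(rj'+\tfrac{5}%
{2}j\right)H\,dr\right|\label{stab}
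\end{equation}
For two solutions of (\ref{S}), $j=0$. Hence $H=0$ and $\nu_{1}=\nu_{2}$.

\subsection{Bounds on the linear coefficient}

Since $kU_{\nu}'=\langle1-(S/k)\arctan(k/S)\rangle_{\nu}\leq k^{2}G_{\nu}$, we
have $U_{\nu}U_{\nu}'\leq k$ and $kU_{\nu}'\leq1$. Thus $U_{\nu}\leq k$, and
$U_{\nu}\leq1+\ln k$ for $k\geq1$. Inserting these bounds in
$w=(2/\pi)\int U_{\nu}/(k^{2}+U_{\nu})\,dk$ gives the upper bound in (\ref{w}).

The function $f(k/S)$ is a Laplace transform in $S$ of a positive function, and
is therefore convex. By Jensen's inequality, $U_{\nu}\geq f(k/3w)$. Using
$f(t)\leq t^{2}/6$ and $\int_{0}^{\infty}f(t)\,dt/t^{2}=\pi/4$, we find:
\begin{equation}
w\geq\frac{1}{6w}\left(1+\frac{1}{54w^{2}}\right)^{-1}
\end{equation}
that is $w^{2}\geq4/27$.

\section{The equation with the Bose distribution\label{bose}}

Throughout this section, $K$ is fixed and $\varepsilon$ is small.

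\subsection{Complex momenta\label{complex}}

Take $h$ of the form (\ref{reg}). We introduce a coupling $0<\gamma
\leq\varepsilon^{2}$ and a regulator $0\leq\eta\leq\varepsilon$:
\begin{equation}
W=k^{2}+\gamma U_{\nu}+R+\eta k^{3/2},\qquad
R(k)=\gamma\int_{0}^{\infty}\left(1-\frac{\sin kr}{kr}\right)
(h^{3}-h_{\nu}^{3})\,\frac{dr}{r}\label{Wreg}
\end{equation}
The first equation of (\ref{Q}) is the case $\gamma=\varepsilon^{2}$, $\eta=0$.
Since $|h^{3}-h_{\nu}^{3}|\leq7K^{3}e^{-r}$, the function $R$ is even, real on
both axes, analytic for $|\mathrm{Im}\,k|<1$ and continuous up to the boundary
of this strip, with $|R|\lesssim\varepsilon^{2}|k|^{2}$. Cauchy's estimate in
the variable $k^{2}$ then gives $|\mathrm{Im}\,R|\lesssim\varepsilon
^{2}|\mathrm{Im}\,k^{2}|$ for $|k|\leq1/2$. For $\mathrm{Re}\,k\geq0$,
(\ref{f}) gives:
\begin{equation}
|U_{\nu}(k)|\lesssim1+\Lambda+\ln_{+}|k|,\qquad
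\Lambda=\langle\ln_{+}(1/S)\rangle_{\nu}\leq\int_{0}^{1}N(M)^{3}\,\frac{dM}{M}
\label{Lambda}
\end{equation}

Suppose that $\gamma\Lambda\leq\varepsilon$. Then $b(W)$ has no pole in the half
strip $\mathrm{Re}\,k>0$, $0\leq\mathrm{Im}\,k\leq1$. For $|k|\leq1/2$ we have
$|W|<1$; moreover $W\geq k^{2}/2$ on the real axis, and $\mathrm{Im}\,W>0$ above
it. For $|k|\geq1/2$ we have $W=k^{2}[1+O(\varepsilon)]$, while the non-zero
solutions of $e^{k^{2}}=1$ have $|\mathrm{Im}\,k|\geq\sqrt{\pi}$. This also
shows that $|b(W)|\leq C_{0}e^{-(\mathrm{Re}\,k)^{2}/2}$ on the line
$\mathrm{Im}\,k=1$, where $C_{0}$ does not depend on $K$.

Suppose now, without any assumption on $\Lambda$, that the second equation of
(\ref{Q}) holds. Then $b(W)\geq G_{\nu}-K$, while $Wb(W)\leq1$ and $W\geq\gamma
U_{\nu}$. The argument leading to (\ref{N}) shows that either $N\leq20KM^{2}$,
or $\gamma N^{4}\lesssim M^{2}$. Hence:
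\begin{equation}
N(M)\lesssim\gamma^{-1/4}\sqrt{M},\qquad
\gamma\Lambda\lesssim\gamma\ln(1/\gamma)\lesssim\varepsilon^{2}\ln
(1/\varepsilon)\label{apriori}
\end{equation}
In particular $\gamma\Lambda<\varepsilon$.

\subsection{Existence}

Fix $\eta>0$. Consider the pairs $(\nu,g)$ that satisfy (\ref{reg}), with $g$
Lipschitz and $|g'|\leq Ke^{-r}$, and with $\nu$ having a density $\leq K_{\eta
}M^{-1/2}$. They form a convex set, compact for weak convergence of $\nu$ and
uniform convergence of $g$. Given such a pair, put $\gamma=\varepsilon^{2}%
/\max(1,\varepsilon\Lambda)$, define $W$ by (\ref{Wreg}), and form:
\begin{equation}
h^{\ast}(r)=\frac{2}{\pi}\,\mathrm{Im}\int_{0}^{\infty}k\,b(W(k))\,e^{ikr}\,dk
\label{hstar}
\end{equation}

Since $\gamma\Lambda\leq\varepsilon$, we can move the contour onto the segment
from $0$ to $i$, followed by the horizontal half line. On the segment,
$\eta M^{3/2}/\sqrt{2}\leq\mathrm{Im}\,W(iM)<\pi$, so that no pole is met. Near
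the origin $|W|\gtrsim\eta|k|^{3/2}$, as one sees from the real part for $\arg
k\leq\pi/4$ and from the imaginary part otherwise. We obtain $h^{\ast}%
=h_{\nu^{\ast}}+g^{\ast}$, with:
\begin{equation}
\nu^{\ast}(dM)=-\frac{2M}{\pi}\,\mathrm{Im}\,b(W(iM))~dM\qquad(0<M<1)
\label{dens}
\end{equation}
This density is positive and $\lesssim\eta^{-1}M^{-1/2}$, which fixes $K_{\eta}%
$. The half line gives $|g^{\ast}|,|g^{\ast\prime}|\leq K_{0}e^{-r}$, with
$K_{0}$ determined by $C_{0}$. Since $h^{\ast}(0)=0$, the mass of $\nu^{\ast}$
is $-g^{\ast}(0)\leq K_{0}$.

For $K\geq K_{0}$, the map $(\nu,g)\rightarrow(\nu^{\ast},g^{\ast})$ therefore
sends the set into itself. It is continuous by dominated convergence, so that
Schauder's theorem provides a fixed point. At this point (\ref{apriori}) holds.
If we had $\gamma<\varepsilon^{2}$, we would have $\gamma\Lambda=\varepsilon$,
which (\ref{apriori}) excludes. Thus $\gamma=\varepsilon^{2}$.

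Finally let $\eta\rightarrow0$ along a subsequence for which $\nu$ and $g$
converge. The density (\ref{dens}) stays bounded on $[1/2,1)$, so that no mass
accumulates at $M=1$. The bound (\ref{apriori}) is uniform in $\eta$, so that
$W$ converges for real $k$. Since $W\geq k^{2}/2$, we can pass to the limit in
(\ref{hstar}), and obtain a regular solution of (\ref{Q}).

\subsection{Comparison with the parameter-free solution\label{compare}}

Take any regular solution, and measure momenta and masses in units of
$\varepsilon$. Its measure becomes a measure $\mu$ on $[0,1/\varepsilon)$, with
$N\lesssim\sqrt{M}$ by (\ref{apriori}). Put:
\begin{equation}
v_{1}=k^{2}+U_{\mu},\qquad1/v_{1}=G_{\nu_{1}}
\end{equation}
The second equation defines a probability measure $\nu_{1}$. We show that $\mu$
is close to $\nu_{1}$.

We have $W(\varepsilon k)=\varepsilon^{2}[v_{1}+O(\varepsilon^{2}|k|^{2})]$,
where the error is real on the imaginary axis, and $G_{\mu}=\varepsilon
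^{2}b(W(\varepsilon k))+O(\varepsilon^{2})$ for real $k$. By (\ref{up}), this
gives $G_{\mu}\gtrsim k^{-3/2}$ for $k\leq1$, so that (\ref{low}) holds for
$\mu$. Consequently:
\begin{equation}
\sigma(M)\equiv\mathrm{Im}\,v_{1}(iM)=\frac{\pi}{2}\left\langle(1-S/M)_{+}
\right\rangle_{\mu}\asymp\min(M^{3/2},1)
\end{equation}
Since $|U_{\mu}(iM)|\lesssim1+\ln_{+}M$, it follows that $|v_{1}(iM)|\gtrsim
M^{2}$ for all $M$. Also $U_{\mu}\gtrsim k^{3/2}$ at small $k$, so that $\nu_{1}%
$ has no mass at the origin. Stieltjes inversion gives:
\begin{equation}
\frac{d\nu_{1}}{dM}=\frac{2M}{\pi}\frac{\sigma(M)}{|v_{1}(iM)|^{2}}
\lesssim\min(M^{-1/2},M^{-3})\label{nu1}
\end{equation}

In the original units, $b(W)-G_{\nu}$ is the transform of $g$. It is analytic
for $|\mathrm{Im}\,k|<1$ and real on the imaginary axis. By \S\ \ref{complex}
and Stieltjes inversion, the measure of a regular solution is thus given by
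(\ref{dens}). For $W=x+iy$ with $y>0$ and $|W|\leq2$:
\begin{equation}
-\mathrm{Im}\,b(W)=\frac{\sin y}{2(\cosh x-\cos y)}=\frac{y}{|W|^{2}}
\left[1+O(|W|^{2})\right]
\end{equation}
Comparing with (\ref{nu1}), we find:
\begin{equation}
\frac{d\mu}{d\nu_{1}}=1+O(\varepsilon^{2}+\varepsilon^{4}M^{4})\qquad
(0<M<1/\varepsilon)\label{ratio}
\end{equation}
Therefore $|\mu-\nu_{1}|$ has a density $\lesssim\varepsilon^{2}M^{-1/2}$ for
$M\leq1$, and a total mass $\lesssim\varepsilon^{2}$.

By (\ref{nu1}), the measures $\nu_{1}$ have a weak limit point $\nu_{2}$ when
$\varepsilon\rightarrow0$, and $\mu$ has the same limit. The bound
$N\lesssim\sqrt{M}$ allows us to pass to the limit in $U_{\mu}$. Hence $\nu_{2}$
solves (\ref{S}), which completes the proof of (A). By uniqueness, the whole
family converges.

We also need the rate of convergence. Choose a small constant $\delta$ such that
(\ref{ratio}) is within $1/20$ of $1$ for $M\leq\delta/\varepsilon$. Let
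$\bar{\nu}$ be equal to $\mu$ below this mass and to $\nu_{1}$ above it. The
difference $\mathcal{E}=U_{\mu}-U_{\bar{\nu}}$ involves only $S\geq
\delta/\varepsilon$; as $f''$ is bounded, $|\mathcal{E}''|\lesssim\varepsilon
^{2}$. So $\nu_{1}$ satisfies (\ref{approx}), and (\ref{stab}) applies.

The bounds on $\mu-\nu_{1}$ give $|j|+r|j'|\lesssim\varepsilon^{2}%
\min(1,r^{-3/2})$, while $V\asymp\min(1,1/r)$ by (\ref{up}) and (\ref{low}). The
Schwarz inequality, applied first in (\ref{stab}) and then in (\ref{diff}),
yields:
\begin{equation}
\int_{0}^{\infty}VH^{2}\,dr\lesssim\varepsilon^{4},\qquad
|v_{1}-v_{2}|\lesssim\varepsilon^{2}\min(k,k^{1/2})
\end{equation}
Since $v_{i}\asymp k^{3/2}+k^{2}$, the integral of $k^{2}|v_{1}-v_{2}%
|/v_{1}v_{2}$ is $O(\varepsilon^{2})$, and:
\begin{equation}
\frac{2}{\pi}\int_{0}^{\infty}\left(1-\frac{k^{2}}{v_{1}}\right)dk
=w+O(\varepsilon^{2})\label{rate}
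\end{equation}

\subsection{Critical density}

We return to the original units, where $W=k^{2}+u+R$ with $u(k)=\varepsilon
^{2}U_{\mu}(k/\varepsilon)\geq0$. Let $\tilde{b}(W)=b(W)-1/W$. We split
$b(W)-b(k^{2})$ in (\ref{nc}) into three parts.

(i) The part $1/(k^{2}+u)-1/k^{2}$ contributes $-2\sqrt{\pi}\,w\,\varepsilon
+O(\varepsilon^{3})$, by (\ref{rate}).

(ii) Consider next $\tilde{b}(k^{2}+u)-\tilde{b}(k^{2})$. We have $f(t)=\ln
t-1+o(1)$ at infinity, and $|f(t)-\ln(1+t)|$ is bounded. The mass of $\mu$ is
$1+O(\varepsilon^{2})$, and its density obeys the bound in (\ref{nu1}).
Therefore:
\begin{equation}
u(k)/\varepsilon^{2}-\ln(1/\varepsilon)\rightarrow\kappa+\ln k,\qquad
\kappa=-1-\langle\ln S\rangle_{\nu_{2}}
\end{equation}
and the left side is $O(1+|\ln k|)$ uniformly in $\varepsilon$. Since
$|\tilde{b}'|\lesssim(1+W)^{-2}$ and $|\tilde{b}''|\lesssim(1+W)^{-3}$, we may
expand to first order in $u$, with an error $O(\varepsilon^{4}\ln^{2}%
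\varepsilon)$ in the density. The coefficient of $\varepsilon^{2}%
\ln(1/\varepsilon)$ is:
\begin{equation}
\frac{4}{\sqrt{\pi}}\int_{0}^{\infty}k^{2}\,\tilde{b}'(k^{2})\,dk
=-\frac{2}{\sqrt{\pi}}\int_{0}^{\infty}\tilde{b}(k^{2})\,dk=-\zeta_{1/2}
\end{equation}

(iii) The last part is $b(W)-b(k^{2}+u)$. At fixed $r$, we have $h\rightarrow
h_{0}$ and $h_{\nu}\rightarrow1$. By dominated convergence:
\begin{equation}
R(k)/\varepsilon^{2}\rightarrow R_{0}(k)=\int_{0}^{\infty}\left(1-\frac{\sin
kr}{kr}\right)(h_{0}^{3}-1)\,\frac{dr}{r}
\end{equation}
After multiplication by $k^{2}/\varepsilon^{2}$, this part is bounded by
$Ck^{4}/\sinh^{2}(k^{2}/4)$, and tends to $k^{2}b'(k^{2})R_{0}(k)$.

Adding the three contributions gives (\ref{B}), with:
\begin{equation}
d=\frac{4}{\sqrt{\pi}}\int_{0}^{\infty}k^{2}\left[\tilde{b}'(k^{2})(\kappa+\ln
k)+b'(k^{2})R_{0}(k)\right]dk\label{d}
\end{equation}

\section{Discussion}

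\subsection{Comparison with the complete theory}

The expansion (\ref{B}) contains no term of order $a\sqrt{\ln(\lambda/a)}$. The
term of this order found after a single iteration is thus an artifact, as argued
in \cite{HFBBL}. The coefficient $c'$ in (\ref{c}) coincides with that of
\cite{AMT}. The reason is visible in (ii): the logarithm comes from momenta
between $\varepsilon$ and $1$, where second order perturbation theory is
accurate, and it involves only the total mass of $\nu$.

The linear coefficient, in contrast, depends on the whole measure. Our bounds
are compatible with the numerical solution of \cite{BBHLV-2}, $c\simeq3.8$. They
exclude $c\simeq1.3$: the disagreement with simulations belongs to the one
bubble approximation, and a more accurate solution of (\ref{S}) cannot remove it.

\subsection{Stability of the critical solution}

Equation (\ref{Q}) expresses the stationarity, at fixed density, of the free
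energy:
\begin{equation}
F=\int\frac{d^{3}k}{(2\pi)^{3}}\left[k^{2}\rho+\rho\ln\rho-(1+\rho)\ln
(1+\rho)\right]-4\pi^{2}\varepsilon^{2}\int d^{3}r~n(r)^{4}
\end{equation}
where $n(r)=h/4\pi r$ is the Fourier transform of $\rho_{\mathbf{k}}$. Its
second variation is:
\begin{equation}
\int\frac{d^{3}k}{(2\pi)^{3}}~4\sinh^{2}(W/2)\,(\delta\rho)^{2}
-48\pi^{2}\varepsilon^{2}\int d^{3}r~n^{2}(\delta n)^{2}\label{hess}
\end{equation}
Fix $\varepsilon$ and a regular solution. Take $\delta n=\varphi(r/\ell
)-\varphi(r)$, where $\varphi(0)=1$ and the Fourier transform of $\varphi$ is
smooth with compact support. This variation conserves the density. Since
$W\lesssim k^{3/2}$ at small $k$, the first term in (\ref{hess}) stays bounded
when $\ell\rightarrow\infty$. By (\ref{low}), $n(r)$ is at least of order
$r^{-3/2}$ at large distance, so that the second integral grows at least as
$\ln\ell$.

The second variation is therefore negative for large $\ell$, and the critical
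solution is not a local minimum of $F$. A related instability of scale invariant
solutions is known in bosonic tensor models \cite{GKT,Ben}. The temperature
computed above is the one at which the self-consistent gap vanishes, which is the
definition used in \cite{HFBBL}; within this approximation it is not the end
point of a locally stable branch.

\section{Conclusion}

For the one bubble equations, the positive linear shift of the critical
temperature is now a theorem, with a uniquely defined coefficient, and it
extends to the terms in $a^{2}\ln a$ and $a^{2}$. Some limitations remain.
Uniqueness is proved for the parameter-free equation among propagators with a
positive spectral measure; at finite $a$ we show only that all regular solutions
have the same expansion. We obtain no new value of $c$ for the real gas, and no
bound for the many-body Hamiltonian. It would be useful to extend the argument to
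the bubble and ladder sums, where the interaction is screened at small momenta.

\end{document}
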